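\documentclass{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dist}{\mathbf{D}}
\DeclareMathOperator{\NONMANIP}{NONMANIP}
\DeclareMathOperator{\tp}{top}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof of the quantitative Gibbard-Satterthwaite theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mossel and R\'acz proved that a social choice function on $n$ voters and $k \geq 3$
alternatives which is $\eps$-far from every nonmanipulable function can be manipulated
on a fraction of the ranking profiles that is inverse polynomial in $n$, $k$ and $\eps^{-1}$.

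We give a short proof of this theorem, whose only outside ingredient is Harris'
correlation inequality. The proof also gives more: with probability at least
$\eps^2/(400 n^7 k^{10})$, some voter gains by exchanging two adjacent alternatives in her
ranking. The exponent of $\eps$ is the best possible in a bound of this form.
\end{abstract}

\section{Introduction}

A voting rule is most useful when the voters can do no better than to report what they
think. By the theorem of Gibbard~\cite{Gib} and Satterthwaite~\cite{Sat}, this is too much
to ask: unless a rule listens to a single voter or has at most two possible winners, there
is a situation in which someone profits from lying. The theorem leaves open the possibility
that such situations are too rare to matter.

Friedgut, Kalai, Keller and Nisan~\cite{FKKN} conjectured that they are not: if the votes
are independent and uniform, then a rule that is far from the two exceptional families
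should be manipulable with inverse polynomial probability. They proved this for three
alternatives, by a reduction to a quantitative form of Arrow's theorem. Isaksson, Kindler
and Mossel~\cite{IKM} used canonical paths to treat four or more alternatives, for rules
that are neutral, i.e.\ symmetric in the alternatives. The conjecture was settled in full by
Mossel and R\'acz~\cite{MR}. Their argument combines canonical paths, reverse
hypercontractivity and a long analysis of small fibers, large fibers and local dictators.
The later survey~\cite{Mos} takes the same route, and we know of no other proof of the
general case.

In this paper we prove the theorem of Mossel and R\'acz, with a better bound, in a few pages.

\subsection{Basic setup}

We keep the notation of~\cite{MR}. The set of rankings of the alternatives $[k]$ is $S_k$,
an element $\sigma = (\sigma_1, \dots, \sigma_n)$ of $S_k^n$ is a \emph{profile}, and a map
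$f : S_k^n \to [k]$ is a \emph{social choice function} (SCF). We write $\sigma_{-i}$ for the
rankings of the voters other than $i$. Inside a probability, $\sigma$ is always uniform on
$S_k^n$.

\begin{definition}[Manipulation points]
Two profiles $(\sigma, \sigma')$ form a \emph{manipulation pair} if, for some voter $i$, we
have $\sigma'_{-i} = \sigma_{-i}$ and $\sigma_i$ ranks $f(\sigma')$ above $f(\sigma)$. Let
$M(f)$ be the set of profiles $\sigma$ for which such a $\sigma'$ exists, and $M_r(f)$ the
set of those for which $\sigma'_i$ can be obtained by permuting at most $r$ consecutive
alternatives of $\sigma_i$.
\end{definition}

\begin{definition}[Nonmanipulable SCFs]
For nonempty $H \subseteq [k]$, let $\tp_H(\pi)$ be the member of $H$ that comes first in
the ranking $\pi$. The family $\NONMANIP$ consists of the functions
$\sigma \mapsto \tp_H(\sigma_i)$ and of the monotone two-valued functions. The latter take
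values in a pair $\{a,b\}$, depend only on the set of voters who prefer $a$ to $b$, and
never switch from $a$ to $b$ when this set grows.
\end{definition}

Distances are $\Dist(f,g) = \p(f(\sigma) \neq g(\sigma))$ and
$\Dist(f, \NONMANIP) = \min_{g \in \NONMANIP} \Dist(f,g)$.

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $n \geq 1$ and $k \geq 3$, and let $f : S_k^n \to [k]$ satisfy
$\Dist(f, \NONMANIP) \geq \eps > 0$. Then
\begin{equation}\label{eq:main}
\p(\sigma \in M(f)) \geq \p(\sigma \in M_4(f)) \geq \p(\sigma \in M_2(f))
\geq \frac{\eps^2}{400\, n^7 k^{10}}.
\end{equation}
Consequently, let $2 \leq r \leq k$, and form $\sigma'$ from $\sigma$ by choosing a voter,
a window of $r$ consecutive positions in her ranking, and a permutation of that window, all
uniformly. Then $(\sigma, \sigma')$ is a manipulation pair with probability at least
$\eps^2 / (400\, r!\, n^8 k^{11})$.
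\end{theorem}

The main theorem of~\cite{MR} is the bound
$\p(\sigma \in M_4(f)) \geq \eps^{15}/(10^{39} n^{67} k^{166})$, together with the bound
$\eps^{15}/(10^{41} n^{68} k^{167})$ for a random manipulation with $r = 4$. Both follow from
Theorem~\ref{thm:main}.

\subsection{Discussion}\label{sec:discussion}

\noindent\textbf{Adjacent transpositions.} A rule that cannot be manipulated by an adjacent
transposition cannot be manipulated at all; see Carroll~\cite{Car} and Sato~\cite{Sato}.
Theorem~\ref{thm:main} is a quantitative form of this fact as well.

\medskip

\noindent\textbf{One voter.} For $n=1$, Mossel and R\'acz proved
$\p(\sigma \in M_3(f)) \geq \eps^3/(10^5 k^{16})$, and this takes up a large part of their
paper. Here the first step of the proof gives $\p(\sigma \in M_2(f)) \geq \eps/k^7$
(Corollary~\ref{cor:one}).

\medskip

\noindent\textbf{The exponents.} We have not optimized the powers of $n$ and $k$, and the
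special cases in~\cite{FKKN,IKM} have a better dependence on $n$. The power of $\eps$,
however, cannot be lowered. Split $n = 2m \geq 4$ voters into two groups of size $m$. Let
$f$ elect $b$ if the whole first group prefers $b$ to $a$; failing that, $c$ if the whole
second group prefers $c$ to $a$; and otherwise $a$. Each of $a,b,c$ wins with probability at
least $\eps := 2^{-m-1}$, so $f$ is $\eps$-far from all functions with at most two values.
It is also $\eps$-far from $\tp_H(\sigma_i)$ for $|H| \geq 3$, because $a$ wins with
probability at least $9/16 > 1/3 + \eps$. If either group has two dissenters, then $f$
agrees with one monotone two-valued function on everything that a single voter can reach,
and nobody can manipulate. Hence
$\p(\sigma \in M(f)) \leq ((m+1)2^{-m})^2 = (n+2)^2 \eps^2$. Since $\eps$ is exponentially
small in $n$, no lower bound $\eps^{\gamma}/\mathrm{poly}(n,k)$ with $\gamma < 2$ can hold.

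\subsection{Proof techniques}

We assume that $M_2(f)$ is small and find a nonmanipulable function close to $f$.

\medskip

\noindent\textbf{Option sets.} Most profiles are far from $M_2(f)$. Near such a profile each
voter has a set of available outcomes and receives her favorite among them. A set with three
or more elements does not change as we walk through such profiles, so either $f$ is nearly a
dictator or such sets are rare. Option sets come from the proof of the classical theorem by
Barber\`a and Peleg~\cite{BP}. Lemmas~\ref{lem:swap} and~\ref{lem:two} are versions
of~\cite[Lemmas 7.1 and 7.2]{IKM}, and the idea of examining the boundary of the region where
a voter dictates is from~\cite{MR}. We generate the rankings from independent utilities and
walk by resampling one utility at a time, which does the work of the canonical paths
of~\cite{IKM}.

\medskip

\noindent\textbf{Resampling an alternative.} The main new step treats the case where large
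option sets are rare. Let $E_a$ be the event that $a$ wins after all voters resample their
utilities for $a$. Up to a small error, $E_a$ is decreasing in \emph{all} of the original
utilities, whichever alternative $a$ is. So by Harris' inequality $E_a$, $E_b$ and $E_c$ are
essentially positively correlated. On the other hand, a telescoping sum over a grid shows
that they almost never occur together. Hence at most two alternatives have a substantial
chance of winning. This replaces the fibers and the reverse hypercontractivity of~\cite{MR}.
Harris' inequality was first applied to this problem in~\cite{FKKN}, for three alternatives,
to show that the choice between two of them depends little on the third.

\medskip

\noindent\textbf{Sorting.} When only two alternatives matter, we make $f$ monotone by sorting
its values one voter at a time. This adapts the argument of Goldreich, Goldwasser, Lehman,
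Ron and Samorodnitsky~\cite{GGLRS}, whose theorem is used for the same purpose in~\cite{MR}.

\subsection{Organization of the paper}

Section~\ref{sec:prelims} sets up the tools. Sections~\ref{sec:one} and~\ref{sec:two} describe
what one voter and two voters can do away from $M_2(f)$. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main}, and Section~\ref{sec:open} lists two questions.

\section{Preliminaries: definitions and Harris' inequality}\label{sec:prelims}

From now on $f$ is fixed, and $M_2 = M_2(f)$.

\subsection{Moves and safe profiles}

\begin{definition}[Moves, safe profiles]
In a \emph{move} of the alternative $b$ by the voter $i$, we take $b$ out of $\sigma_i$ and
put it back in any position, possibly the same one. A profile is \emph{$r$-safe} if no profile
within $r$ moves of it lies in $M_2$, and \emph{safe} if it is $3$-safe.
\end{definition}

Moves are reversible, and at most $nk^2$ profiles are within one move of a given one. Thus
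\begin{equation}\label{eq:beta}
\beta := \p(\sigma \text{ is not safe}) \leq n^3 k^6\, \p(\sigma \in M_2).
\end{equation}
We carry out a move by adjacent transpositions. Every profile visited on the way is within one
move of the initial profile, so a move from a $1$-safe profile avoids $M_2$.

\begin{lemma}\label{lem:swap}
During a move of $b$ that avoids $M_2$, the following hold.
\begin{enumerate}
\item[(a)] If lifting one alternative over its neighbor changes the outcome, then the old
outcome is the neighbor and the new outcome is the lifted alternative.
\item[(b)] If $b$ is raised, then the outcome stays the same or becomes $b$. It stays the same
if $b$ does not pass the winner.
\item[(c)] If the outcome is $b$ at neither end of the move, then it is the same at both ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose an adjacent transposition changes the outcome from $x$ to $y$. Neither of the two
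profiles is in $M_2$, so the voter ranks $x$ above $y$ before the transposition and $y$ above
$x$ after it. This is (a). Applying (a) at each step gives (b), and applying (b) to the move
or to its reverse gives (c).
\end{proof}

\subsection{Random utilities}

A \emph{random array} is an $n \times k$ matrix $U$ of independent uniform $[0,1]$ variables.
It induces a uniform profile, in which voter $i$ ranks the alternatives $a$ by decreasing
$U_{i,a}$. We identify an array with its profile, and ignore ties, which have probability zero.
Throughout, $U$ and $V$ are independent random arrays. We use two facts repeatedly. Changing
the entry $(i,a)$ is a move of $a$ by voter $i$. Replacing any fixed set of entries of $U$ by
those of $V$ gives a random array, which is therefore safe with probability $1 - \beta$.

\subsection{Harris' inequality}

\begin{theorem}[Harris~\cite{Har}; see~\cite{EPW} for this form]\label{thm:harris}
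Let $X_1, \dots, X_N$ be independent real random variables, and let $A_1, \dots, A_r$ be events
whose indicators are nondecreasing functions of $(X_1, \dots, X_N)$. Then
$\p(A_1 \cap \dots \cap A_r) \geq \p(A_1) \cdots \p(A_r)$.
\end{theorem}

\section{Option sets of one voter}\label{sec:one}

\begin{definition}[Option sets]
Let $\sigma^{i,a}$ be the profile obtained from $\sigma$ when voter $i$ moves $a$ to the top.
The \emph{option set} of voter $i$ is $H_i(\sigma) = \{ a : f(\sigma^{i,a}) = a \}$.
\end{definition}

\begin{lemma}\label{lem:one}
Let $\sigma$ be $2$-safe, and let $\tau$ be obtained from $\sigma$ by a move of voter $i$
(possibly $\tau = \sigma$). Then $H_i(\tau) = H_i(\sigma)$ and
$f(\tau) = \tp_{H_i(\sigma)}(\tau_i)$.
\end{lemma}

\begin{proof}
For any $a$, the profiles $\sigma^{i,a}$ and $\tau^{i,a}$ are equal or differ by a move that
takes place below $a$. No transposition in this move involves $a$, so by
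Lemma~\ref{lem:swap}(a) the outcome is $a$ at both profiles or at neither. Thus
$H_i(\tau) = H_i(\sigma)$.

Now let $a = f(\tau)$. By Lemma~\ref{lem:swap}(b), the outcome remains $a$ if voter $i$ raises
to the top either $a$ itself or an alternative above $a$. So $H_i(\tau)$ contains $a$ and
nothing that $\tau_i$ ranks above $a$.
\end{proof}

It follows that $f$ is close to a function that voter $i$ cannot manipulate.

\begin{lemma}\label{lem:fi}
For each voter $i$ there is a SCF of the form $f_i(\sigma) = \tp_{K_i(\sigma_{-i})}(\sigma_i)$,
with nonempty sets $K_i(\sigma_{-i}) \subseteq [k]$, such that $\Dist(f, f_i) \leq k\beta$.
\end{lemma}

\begin{proof}
Replace the entries in row $i$ of $U$ by those of $V$, one at a time. With probability at least
$1 - k\beta$, each of these $k$ moves starts from a safe profile. In that case $H_i$ never
changes, by Lemma~\ref{lem:one}, and $f(U) = \tp_{H_i(V_i, U_{-i})}(U_i)$. By averaging, this
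identity still has probability at least $1 - k\beta$ when $V_i$ is replaced by a suitable fixed
ranking $\pi$. Let $K_i(\sigma_{-i})$ be $H_i(\pi, \sigma_{-i})$, or $[k]$ if that set is empty.
\end{proof}

For $n=1$ we have $f_1 \in \NONMANIP$, so~\eqref{eq:beta} gives the following.

\begin{corollary}\label{cor:one}
If $n = 1$ and $\Dist(f, \NONMANIP) \geq \eps$, then $\p(\sigma \in M_2) \geq \eps/k^7$.
\end{corollary}

\section{Option sets of two voters}\label{sec:two}

\begin{lemma}\label{lem:two}
Let $\sigma$ be $2$-safe and $i \neq j$. There are no distinct $a,b,c$ with $f(\sigma) = a$,
$b \in H_i(\sigma)$ and $c \in H_j(\sigma)$.
\end{lemma}

\begin{proof}
Suppose there are. By Lemma~\ref{lem:one}, $b$ is below $a$ in $\sigma_i$ and $c$ is below $a$
in $\sigma_j$. Let voter $i$ raise $b$ to just above $a$, and let voter $j$ raise $c$ to just
below $a$. If $i$ goes first, the outcome becomes $b$ by Lemma~\ref{lem:one}, and then ends up
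in $\{b,c\}$ by Lemma~\ref{lem:swap}(b). If $j$ goes first, the outcome remains $a$ and then
ends up in $\{a,b\}$, both by Lemma~\ref{lem:swap}(b). So it ends up as $b$, and it is still
$b$ after voter $j$ lifts $c$ over $a$.

Thus the outcome is $b$ when $i$ has raised $b$ to just above $a$ and $j$ has raised $c$ to just
above $a$. By symmetry it is also $c$, a contradiction.
\end{proof}

We record the large option sets at $\sigma$ in the set
\[
L(\sigma) = \{ (i, H_i(\sigma)) : i \in [n],\ |H_i(\sigma)| \geq 3 \}.
\]

\begin{corollary}\label{cor:L}
Let $\sigma$ be safe.
\begin{enumerate}
\item[(a)] If $L(\sigma) = \emptyset$, then $f$ takes at most two values on the profiles within
one move of $\sigma$.
\item[(b)] If $\tau$ is safe and within one move of $\sigma$, then $L(\tau) = L(\sigma)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By Lemma~\ref{lem:one}, these values lie in $\bigcup_i H_i(\sigma)$. Each $H_i(\sigma)$
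contains $f(\sigma)$ and at most one further alternative, and by Lemma~\ref{lem:two} two voters
cannot contribute different further alternatives.

(b) Say voter $j$ makes the move. Then $H_j(\tau) = H_j(\sigma)$ by Lemma~\ref{lem:one}. Let
$i \neq j$ with $|H_i(\sigma)| \geq 3$, and take $a \in H_i(\sigma)$. The profile
$\rho = \sigma^{i,a}$ is $2$-safe, with $f(\rho) = a$ and $H_i(\rho) = H_i(\sigma)$. Voter $j$
reaches $\tau^{i,a}$ from $\rho$ in one move, so $c := f(\tau^{i,a}) \in H_j(\rho)$. If
$c \neq a$, then any $b \in H_i(\rho) \setminus \{a,c\}$ contradicts Lemma~\ref{lem:two}. Hence
$a \in H_i(\tau)$. This shows $H_i(\sigma) \subseteq H_i(\tau)$, and in particular
$|H_i(\tau)| \geq 3$. Exchanging the roles of $\sigma$ and $\tau$ completes the proof.
\end{proof}

\section{Inverse polynomial manipulability}\label{sec:main}

We write $p_a = \p(f(\sigma) = a)$.

\subsection{Division into cases}

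\begin{lemma}\label{lem:cases}
Either
\begin{equation}\label{eq:dictator}
\Dist(f, \NONMANIP) \leq (nk+1)\beta
\end{equation}
or
\begin{equation}\label{eq:small}
\p(L(\sigma) \neq \emptyset) \leq (nk+1)\beta.
\end{equation}
\end{lemma}

\begin{proof}
Turn $U$ into $V$ one entry at a time. With probability at least $1 - (nk+1)\beta$ all the
profiles on the way are safe, and then $L(U) = L(V)$ by Corollary~\ref{cor:L}(b). Fixing a
suitable value of $V$, we get a set $L_0$ with
\[
\p(\sigma \text{ is safe and } L(\sigma) = L_0) \geq 1 - (nk+1)\beta.
\]
If $L_0$ is empty, this gives~\eqref{eq:small}. If $(i,H) \in L_0$, then
$f(\sigma) = \tp_H(\sigma_i)$ on this event by Lemma~\ref{lem:one}, which
gives~\eqref{eq:dictator}.
\end{proof}

\subsection{Three likely winners are impossible}

Let $U^a$ be the array $U$ with column $a$ replaced by column $a$ of $V$, and let
$E_a = \{ f(U^a) = a \}$. We bound the probability of $E_a \cap E_b \cap E_c$ from below and
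from above.

\begin{lemma}\label{lem:lower}
For distinct $a,b,c$ we have $\p(E_a \cap E_b \cap E_c) \geq p_a p_b p_c - 6nk\beta$.
\end{lemma}

\begin{proof}
Take three more random arrays $W^a, W^b, W^c$, independent of each other and of $U,V$. For
$x \in \{a,b,c\}$ and $0 \leq i \leq n$, let $Z^{x,i}$ consist of the first $i$ rows of $U^x$
and the last $n-i$ rows of $W^x$. Each $Z^{x,i}$ is a random array. Put
\[
q_i(g) = \p\bigl( g(Z^{x,i}) = x \text{ for all } x \in \{a,b,c\} \bigr).
\]
Then $q_0(f) = p_a p_b p_c$ and $q_n(f) = \p(E_a \cap E_b \cap E_c)$. By Lemma~\ref{lem:fi},
replacing $f$ by $f_i$ changes each of $q_{i-1}$ and $q_i$ by at most $3k\beta$. So it suffices
to show that $q_i(f_i) \geq q_{i-1}(f_i)$ for $1 \leq i \leq n$.

Condition on all rows of the five arrays except row $i$. The arrays $Z^{x,i-1}$ and $Z^{x,i}$
agree outside row $i$, so they have the same set $K_i$, now fixed, which we call $K^x$. The
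three events in $q_{i-1}(f_i)$ depend on the rows $W^a_i, W^b_i, W^c_i$ respectively, and so are
independent. The three events in $q_i(f_i)$ have the same individual probabilities as these, and
they are
\[
\bigl\{ x \in K^x \text{ and } V_{i,x} > U_{i,y} \text{ for all } y \in K^x \setminus \{x\} \bigr\},
\qquad x \in \{a,b,c\}.
\]
All three are nondecreasing in the entries of $V_i$ and of $-U_i$, so Theorem~\ref{thm:harris}
gives the required inequality.
\end{proof}

\begin{lemma}\label{lem:upper}
For distinct $a,b,c$ we have
$\p(E_a \cap E_b \cap E_c) \leq \p(L(\sigma) \neq \emptyset) + 3(n+1)^2 \beta$.
\end{lemma}

\begin{proof}
For $0 \leq s,t \leq n$, let $U(s,t)$ be $U$ with the first $s$ entries of column $b$ and the
first $t$ entries of column $c$ taken from $V$. This is a grid of $(n+1)^2$ random arrays with
$U(0,0) = U$, $U(n,0) = U^b$ and $U(0,n) = U^c$. A step in $s$ is a move of $b$, and a step in
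$t$ is a move of $c$. Form the same kind of grid for the pairs $\{a,b\}$ and $\{a,c\}$. We show
that $E_a \cap E_b \cap E_c$ cannot occur when $L(U) = \emptyset$ and all the profiles in the
three grids are safe. The lemma then follows by a union bound.

Consider the first grid. By Corollary~\ref{cor:L}(b), $L$ is empty throughout it. Among any three
corners of a unit square, one is adjacent to the other two. So by Corollary~\ref{cor:L}(a), $f$
takes at most two values on each unit square. Let $\chi(s,t)$ be the indicator of
$f(U(s,t)) \notin \{b,c\}$. We claim that on each unit square
\begin{equation}\label{eq:square}
\chi(s,t) - \chi(s+1,t) - \chi(s,t+1) + \chi(s+1,t+1) = 0.
\end{equation}
If both $b$ and $c$ are outcomes on the square, then all four terms vanish. If $b$ is not an
outcome, then by Lemma~\ref{lem:swap}(c) neither of the two moves of $b$ changes $f$, and the
terms cancel in pairs. The same applies if $c$ is not an outcome.

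Summing~\eqref{eq:square} over all unit squares gives
$\chi(0,0) + \chi(n,n) = \chi(n,0) + \chi(0,n)$. On $E_b \cap E_c$ the right side is zero, and
so $f(U) \in \{b,c\}$. Likewise $f(U) \in \{a,b\}$ on $E_a \cap E_b$, and $f(U) \in \{a,c\}$ on
$E_a \cap E_c$. These three conclusions are incompatible.
\end{proof}

\subsection{Two likely winners}

\begin{lemma}\label{lem:sort}
Let $a \neq b$ and $\theta = 1 - p_a - p_b$. Then
$\Dist(f, \NONMANIP) \leq \theta + 4n(\theta + k\beta)$.
\end{lemma}

\begin{proof}
For $\phi : S_k^n \to \mathbb{R}$ write $\|\phi\| = \E|\phi(\sigma)|$. Call $\phi$
\emph{$i$-monotone} if it depends on $\sigma_i$ only through the order of $a$ and $b$, and is at
least as large when $a$ is above $b$. Define $T_i \phi$ as follows. For each $\sigma_{-i}$,
average $\phi(\cdot, \sigma_{-i})$ over the rankings with $a$ above $b$, and over those with $b$
above $a$. Assign the larger average to the first half of the rankings and the smaller one to the
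second half. Then:
\begin{itemize}
\item $T_i \phi$ is $i$-monotone, and $T_i$ fixes every $i$-monotone function.
\item $\|T_i \phi - T_i \phi'\| \leq \|\phi - \phi'\|$, since neither averaging nor sorting two
numbers increases $L^1$ distances.
\item $T_i$ preserves $j$-monotonicity for $j \neq i$, since it applies the same order-preserving
map to each of the slices obtained by fixing $\sigma_j$.
\end{itemize}
Let $\phi$ be the indicator of $f(\sigma) = a$. Let $\phi_i$ be the indicator that $a$ is the top
element of $K_i(\sigma_{-i}) \cap \{a,b\}$ in $\sigma_i$, with $\phi_i = 0$ when this set is
empty. Then $\phi_i$ is $i$-monotone, and it equals $\phi$ wherever
$f(\sigma) = f_i(\sigma) \in \{a,b\}$. By Lemma~\ref{lem:fi},
\[
\|T_i \phi - \phi\| \leq \|T_i \phi - T_i \phi_i\| + \|\phi_i - \phi\|
\leq 2 \|\phi_i - \phi\| \leq 2(\theta + k\beta).
\]
The function $\psi = T_1 \cdots T_n \phi$ is $i$-monotone for every $i$, and
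\[
\|\psi - \phi\| \leq \sum_{i=1}^n \| T_1 \cdots T_{i-1} (T_i \phi) - T_1 \cdots T_{i-1} \phi \|
\leq \sum_{i=1}^n \|T_i \phi - \phi\| \leq 2n(\theta + k\beta).
\]
Let $g$ elect $a$ where $\psi \geq 1/2$ and $b$ elsewhere, so that $g \in \NONMANIP$. If
$f(\sigma) \in \{a,b\}$ and $f(\sigma) \neq g(\sigma)$, then
$|\psi(\sigma) - \phi(\sigma)| \geq 1/2$. Hence $\Dist(f,g) \leq \theta + 2\|\psi - \phi\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} concluded}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that
\begin{equation}\label{eq:goal}
\eps \leq 20\, n^2 k^2 \sqrt{\beta}.
\end{equation}
Since $\beta \leq 1$, this is immediate if~\eqref{eq:dictator} holds. By Lemma~\ref{lem:cases} we
may therefore assume~\eqref{eq:small}. Let $p_a \geq p_b \geq p_c$ be the three largest winning
probabilities. Lemmas~\ref{lem:lower} and~\ref{lem:upper}, together with $k \geq 3$, give
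\[
p_a p_b p_c \leq \bigl( 6nk + (nk+1) + 3(n+1)^2 \bigr) \beta \leq 12\, n^2 k \beta.
\]
Let $\theta = 1 - p_a - p_b$. Then $p_a \geq 1/k$ and $p_b \geq p_c \geq \theta/k$, so
$\theta^2 \leq 12\, n^2 k^4 \beta$ and $\theta \leq \frac{7}{2} n k^2 \sqrt{\beta}$. By
Lemma~\ref{lem:sort},
\[
\eps \leq 5n\theta + 4nk\beta \leq \left( \tfrac{35}{2} + \tfrac{4}{3} \right) n^2 k^2 \sqrt{\beta},
\]
which proves~\eqref{eq:goal}. Squaring and using~\eqref{eq:beta} yields~\eqref{eq:main}.

Finally, at each $\sigma \in M_2$ some voter has a profitable adjacent transposition. The random
manipulation selects this voter, a window containing the two positions, and exactly this
transposition with probability at least $1/(nk\, r!)$.
\end{proof}

\section{Open problems}\label{sec:open}

Two questions raised in~\cite{MR} remain, and the proof above suggests where to look.
\begin{itemize}
\item With the power of $\eps$ settled, what are the correct powers of $n$ and $k$? A factor
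$n^3 k^6$ is lost in the crude count~\eqref{eq:beta} alone.
\item Which nonuniform distributions of the votes admit a polynomial bound? Models with
independent but not identically distributed utilities are natural candidates, since
Theorem~\ref{thm:harris} still applies to them.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BP}
S.~Barber\`a and B.~Peleg.
Strategy-proof voting schemes with continuous preferences.
\emph{Social Choice and Welfare}, 7:31--38, 1990.

\bibitem{Car}
G.~Carroll.
When are local incentive constraints sufficient?
\emph{Econometrica}, 80(2):661--686, 2012.

\bibitem{EPW}
J.~D. Esary, F.~Proschan, and D.~W. Walkup.
Association of random variables, with applications.
\emph{Annals of Mathematical Statistics}, 38(5):1466--1474, 1967.

\bibitem{FKKN}
E.~Friedgut, G.~Kalai, N.~Keller, and N.~Nisan.
A quantitative version of the Gibbard-Satterthwaite theorem for three alternatives.
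\emph{SIAM Journal on Computing}, 40(3):934--952, 2011.

\bibitem{Gib}
A.~Gibbard.
Manipulation of voting schemes: a general result.
\emph{Econometrica}, 41(4):587--601, 1973.

\bibitem{GGLRS}
O.~Goldreich, S.~Goldwasser, E.~Lehman, D.~Ron, and A.~Samorodnitsky.
Testing monotonicity.
\emph{Combinatorica}, 20(3):301--337, 2000.

\bibitem{Har}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proceedings of the Cambridge Philosophical Society}, 56:13--20, 1960.

\bibitem{IKM}
M.~Isaksson, G.~Kindler, and E.~Mossel.
The geometry of manipulation: a quantitative proof of the Gibbard-Satterthwaite theorem.
\emph{Combinatorica}, 32(2):221--250, 2012. arXiv:0911.0517.

\bibitem{Mos}
E.~Mossel.
Probabilistic aspects of voting, intransitivity and manipulation.
arXiv:2012.10352, 2020.

\bibitem{MR}
E.~Mossel and M.~Z. R\'acz.
A quantitative Gibbard-Satterthwaite theorem without neutrality.
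\emph{Combinatorica}, 35(3):317--387, 2015.
Constants are quoted from arXiv:1110.5888.

\bibitem{Sato}
S.~Sato.
A sufficient condition for the equivalence of strategy-proofness and nonmanipulability by
preferences adjacent to the sincere one.
\emph{Journal of Economic Theory}, 148:259--278, 2013.

\bibitem{Sat}
M.~A. Satterthwaite.
Strategy-proofness and Arrow's conditions: existence and correspondence theorems for voting
procedures and social welfare functions.
\emph{Journal of Economic Theory}, 10(2):187--217, 1975.

\end{thebibliography}

\end{document}
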